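# Descent-preserving bijections on conjugation orbits in all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde constructed a descent-preserving bijection from the $(n+1)$-cycles to $S_n$, and Liu did the same for signed permutations. We extend both theorems to every Coxeter group $W$, every standard parabolic subgroup $W_J$, and every orbit of $W_J$ acting on $W$ by conjugation. One explicit descent-preserving map $W\to W_J$ is injective on all orbits. When $W_J$ is finite, it is bijective on exactly the free orbits. We deduce a type-independent Gessel–Reutenauer theorem and the full descent-set distribution on the class of Coxeter elements.

## 1. Known results and new results

Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. For $J\subseteq S$, let $W_J=\langle J\rangle$ and put
$$\operatorname{Des}(w)=\{s\in S:\ell(ws)<\ell(w)\},\qquad \operatorname{Des}_J(w)=\operatorname{Des}(w)\cap J,$$
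$$W^J=\{w\in W:\operatorname{Des}_J(w)=\emptyset\}.$$
A map $f$ from a subset of $W$ to $W_J$ is *descent-preserving* if $\operatorname{Des}(f(w))=\operatorname{Des}_J(w)$ for all $w$ in its domain.

### Previous work

Elizalde [El] constructed a descent-preserving bijection $\varphi$ from the $(n+1)$-cycles in $S_{n+1}$ onto $S_n$. It also preserves the weak excedance set $\{i:w(i)\ge i\}$.

For a signed permutation $w$, let $|w|$ be the permutation $i\mapsto|w(i)|$. Let $C^{\rm even}_{n+1}$ and $C^{\rm odd}_{n+1}$ consist of the $w\in B_{n+1}$ for which $|w|$ is an $(n+1)$-cycle and the number of negative entries is even or odd, respectively. The strongest extension of Elizalde's theorem that I know is the following.

> **Theorem (Liu [Li, Theorem 1.2]).** There is a descent-preserving map $C^{\rm even}_{n+1}\cup C^{\rm odd}_{n+1}\to B_n$ that is bijective on each of the two sets.

On both sets the descents are those of type $B$ and the target is $B_n$. Liu's Appendix B gives an analogue for colored permutations.

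Permutations were counted by cycle type and descent set by Gessel and Reutenauer [GR]. Signed versions are due to Reiner [Re] and Poirier [Po]. For a conjugacy class $C$ of a finite Coxeter group, Fleischmann [Fl] showed that $|C\cap W^J|$ depends only on $C$ and the conjugacy class of $W_J$.

### New results

Let $Z(w)$ be the centralizer of $w$ in $W$, and define
$$\mathcal O_J(w)=\{u^{-1}wu:u\in W_J\},\qquad P_J(w)=\bigcap_{i\in\mathbb Z}w^iW_Jw^{-i},\qquad [w]_J=\bigcup_{p\in P_J(w)}\mathcal O_J(wp).$$

**Theorem A.** For every Coxeter system $(W,S)$ and every $J\subseteq S$, the map $\Phi_J:W\to W_J$ defined in Section 3 has the following properties, for all $w\in W$.

1. $\Phi_J$ is descent-preserving.
2. $\Phi_J$ maps $[w]_J$ bijectively onto $W_J$. In particular, it is injective on $\mathcal O_J(w)$.
3. $\Phi_J$ maps $\mathcal O_J(w)$ bijectively onto $W_J$ if and only if $P_J(w)=1$. If $W_J$ is finite, this is equivalent to $Z(w)\cap W_J=1$.

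Both $W$ and $W_J$ may be infinite. For finite $W_J$ the theorem is best possible: an orbit has a descent-preserving bijection onto $W_J$ whenever it has the right cardinality. Proposition 4 also determines the image of every other orbit.

Elizalde's descent theorem is the case of one orbit for $S_n\subset S_{n+1}$. Liu's theorem is the case of two orbits for $B_n\subset B_{n+1}$. The construction of $\Phi_J$ is different from theirs.

For finite $W$, let $\operatorname{Fix}(w)$ be the fixed space of $w$ in the geometric representation. Let $Z_0(w)$ be the kernel of the action of $Z(w)$ on $\operatorname{Fix}(w)$. Call $w$ *elliptic* if $\operatorname{Fix}(w)=0$.

**Theorem B.** Let $W$ be finite, let $C$ be the conjugacy class of $w\in W$, and let $J\subseteq S$.

1. The rule $g^{-1}wg\mapsto Z(w)gW_J$ is a bijection from $C\cap W^J$ to the set of $Z(w)$-orbits in $W/W_J$ on which $Z_0(w)$ acts freely.
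2. If $W_J$ acts freely on $C$ by conjugation, then all fibres of $\Phi_J:C\to W_J$ have size $|C|/|W_J|$. If $w$ is elliptic and the action is not free, then no descent-preserving map $C\to W_J$ has all fibres of the same size.

For $W=S_n$, part 1 is the Gessel–Reutenauer correspondence with multisets of primitive necklaces.

**Theorem C.** Let $W$ be finite and irreducible with Coxeter number $h$. Let $C$ be the conjugacy class containing the Coxeter elements.

1. For every $A\subseteq S$,
$$\#\{w\in C:\operatorname{Des}(w)=A\}=\#\{w\in W:\operatorname{Des}(w)=A,\ \ell(w)\equiv1 \pmod h\}.$$
2. A descent-preserving map $C\to W_J$ with all fibres of the same size exists if and only if, for every prime $p\mid h$, the group $W_J$ has fewer degrees divisible by $p$ than $W$ has. In that case $\Phi_J$ is such a map, with fibres of size $|W|/(h|W_J|)$.

For $W=B_{n+1}$ this class is $C^{\rm odd}_{n+1}$, and part 1 includes the last descent, which Liu's theorem discards.

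To my knowledge, Theorem A is new even in types $A$ and $B$, beyond the cases covered by [El] and [Li]. For the counting statements B(1) and C(1), the novelty is that they hold in all finite types with one proof. Counts in types $A$ and $B$ were already accessible through [GR, Re, Po].

### Sources of the method

The recursion on double cosets is due to Bédard [Bé] and Lusztig [Lu]. He [He] used it to classify the $W_J$-orbits in an arbitrary Coxeter group, and the sets $[w]_J$ are the "pieces" of that theory. The involutions in Section 2 are of Bender–Knuth type (compare [BDHKL]). Their use is in the spirit of Atkinson's proof of Solomon's theorem [At] and of bijective proofs of shuffle compatibility [BS]. The new step is to combine these two tools. We prove what we need about both.

## 2. Two lemmas

Let $\alpha_s$ $(s\in S)$ be the simple roots in the geometric representation, and let $R_J$ be the root system of $W_J$. Put ${}^JW=(W^J)^{-1}$. For $K\subseteq J$, put $X_K^J={}^KW\cap W_J$. We use these standard facts [BB, Chapters 2 and 4; Hu, Chapter 5].

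**(F1)** We have $s\in\operatorname{Des}(w)$ if and only if $w\alpha_s<0$. For $r,s\in S$, we have $wrw^{-1}=s$ if and only if $w\alpha_r=\pm\alpha_s$. If $g=s_m\cdots s_1$ is reduced, the roots whose sign is changed by $g$ are exactly the roots $\pm s_1\cdots s_{i-1}\alpha_{s_i}$. In particular, $W_J$ preserves the signs of roots outside $R_J$.

**(F2)** Every element of $W$ is uniquely a product $ab$ with $a\in W^J$ and $b\in W_J$, and then $\operatorname{Des}_J(ab)=\operatorname{Des}(b)$. Consequently,
$$W_J=\bigsqcup_{k\in W_K}kX_K^J,\qquad X_I^KX_K^J=X_I^J\quad(I\subseteq K\subseteq J).$$
Each double coset $W_JwW_J$ has a unique shortest element, and it lies in $W^J\cap{}^JW$.

**(F3)** (Deodhar's lemma.) If $x\in{}^KW$ and $r\in S$, then $xr\in{}^KW$ or $xrx^{-1}\in K$.

Indeed, if $xr\notin{}^KW$, then some $s\in K$ has $x^{-1}\alpha_s>0$ and $rx^{-1}\alpha_s<0$. This forces $x^{-1}\alpha_s=\alpha_r$.

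### Toggles

For $s\in S$, define $\tau_s:W\to W$ by
$$\tau_s(y)=\begin{cases}y&\text{if }y^{-1}sy\in S,\\ sy&\text{otherwise.}\end{cases}$$
Since $(sy)^{-1}s(sy)=y^{-1}sy$, this is an involution. For $r\in S$, the roots $y\alpha_r$ and $sy\alpha_r$ have opposite signs only if $y^{-1}sy=r$. Hence $\tau_s$ preserves descent sets.

Fix a total order on $S$. For $g\in W$ with lexicographically first reduced word $s_m\cdots s_1$, put
$$T_g=\tau_{s_m}\circ\cdots\circ\tau_{s_1}.$$
This permutation of $W$ preserves descent sets. If $g\in W_J$, it maps $W_J$ onto itself.

**Lemma 1.** Let $K\subseteq J$ and $X=X_K^J$. If $c,k\in W_J$ satisfy $\operatorname{Des}_K(c)=\operatorname{Des}_K(k)$, then $T_{kc^{-1}}(cX)=kX$.

*Proof.* We first show that
$$\tau_s(bX)=sbX\qquad\text{whenever } b\in W_J,\ s\in J,\ b^{-1}sb\notin K. \tag{1}$$
Let $y=bx$ with $x\in X$. If $y^{-1}sy\notin S$, then $\tau_s(y)=sbx\in sbX$.

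Otherwise $r=y^{-1}sy$ lies in $S\cap W_J=J$, and $xrx^{-1}=b^{-1}sb\notin K$. By (F3), $xr\in X$. Hence $\tau_s(y)=y=syr=sb(xr)\in sbX$.

Thus $\tau_s(bX)\subseteq sbX$. The same argument with $sb$ in place of $b$ gives $\tau_s(sbX)\subseteq bX$. Since $\tau_s$ is an involution, (1) follows.

Now let $s_m\cdots s_1$ be the chosen reduced word for $kc^{-1}$. Put $b_i=s_i\cdots s_1c$, so that $b_0=c$ and $b_m=k$. Suppose that $b_{i-1}^{-1}s_ib_{i-1}=r\in K$ for some $i$. Then
$$c\alpha_r=\pm s_1\cdots s_{i-1}\alpha_{s_i}.$$
By (F1), $kc^{-1}$ changes the sign of this root. So $c\alpha_r$ and $k\alpha_r$ have opposite signs, contrary to the hypothesis. Therefore (1) applies at every step and gives $\tau_{s_i}(b_{i-1}X)=b_iX$. ∎

### Double cosets

**Lemma 2.** Let $d$ be the shortest element of $W_JdW_J$. Put $K=J\cap dJd^{-1}$ and $X=X_K^J$.

1. For all $x\in X$, we have $x^{-1}d\in W^J$.
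2. For all $v\in dW_J$, we have $W_J\cap vW_Jv^{-1}=W_K$. Moreover, $W_KvW_K\subseteq dW_J$ and $P_J(v)=P_K(v)$.
3. The map $(v,x)\mapsto x^{-1}vx$ is a bijection $dW_J\times X\to W_JdW_J$.

*Proof.* (1) Let $r\in J$ and $\beta=d\alpha_r$, so $\beta>0$. We must show that $x^{-1}\beta>0$. If $\beta\notin R_J$, this follows from (F1).

If $\beta\in R_J$, then $drd^{-1}\in W_J$. So $dr$ is an element of $W_Jd$ other than $d$, and hence $dr\notin{}^JW$. By (F3), the element $s=drd^{-1}$ lies in $J$, and therefore in $K$. Thus $\beta=\alpha_s$, and $x^{-1}\beta>0$ because $x^{-1}\in W^K$.

(2) We have $vW_Jv^{-1}=dW_Jd^{-1}\supseteq W_K$. This also gives $W_KvW_K\subseteq dW_J$.

Conversely, let $u\in W_J\cap dW_Jd^{-1}$, and write $u=x^{-1}k$ with $x\in X$ and $k\in W_K$. Then $x^{-1}\in dW_Jd^{-1}$. By part 1, $x^{-1}d\in dW_J\cap W^J=\{d\}$. So $x=1$ and $u\in W_K$. Finally,
$$P_J(v)=\bigcap_i v^i\,(W_J\cap vW_Jv^{-1})\,v^{-i}=P_K(v).$$

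(3) By part 2, the stabilizer of the coset $dW_J$ under left multiplication by $W_J$ is $W_K$. So $W_JdW_J$ is the disjoint union of the cosets $x^{-1}dW_J$ for $x\in X$. For fixed $x$, the map $v\mapsto x^{-1}vx$ is a bijection $dW_J\to x^{-1}dW_J$. ∎

## 3. The map and the proof of Theorem A

**Definition.** We define $\Phi_J$ by induction on $|J|$. Given $w\in W$, let $d$ be the shortest element of $W_JwW_J$, and let $K=J\cap dJd^{-1}$.

* If $K=J$, then $dJd^{-1}=J$ and $W_JdW_J=dW_J$. Set $\Phi_J(w)=d^{-1}w$. This includes the case $J=\emptyset$.
* If $K\ne J$, use Lemma 2(3) to write $w=x^{-1}vx$ with $v\in dW_J$ and $x\in X_K^J$. Set
$$c=d^{-1}v\in W_J,\qquad k=\Phi_K(v)\in W_K,\qquad \Phi_J(w)=T_{kc^{-1}}(cx).$$

For finite $W_J$, computing $\Phi_J(w)$ takes at most $|J|\cdot|R_J|/2$ toggles. For $W_J=B_n$ this bound is $n^3$.

**Example.** In $B_3$, let $s_0=[-1,2,3]$ and let $s_1,s_2$ be the adjacent transpositions. Take $J=\{s_0,s_1\}$ and $w=[2,-3,-1]$. Then $d=s_2$, $K=\{s_0\}$, and
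$$x=[-2,1],\quad v=[-3,-1,2],\quad c=[-2,-1],\quad k=s_0,\quad kc^{-1}=s_1s_0.$$
The toggle $\tau_{s_0}$ fixes $cx=[1,-2]$, and $\tau_{s_1}$ sends it to $\Phi_J(w)=[2,-1]$.

**Proof of A(1).** If $K=J$, apply (F2) to $w=d\cdot(d^{-1}w)$. Otherwise $w=(x^{-1}d)(cx)$, with $x^{-1}d\in W^J$ by Lemma 2(1). Hence
$$\operatorname{Des}_J(w)=\operatorname{Des}(cx)=\operatorname{Des}(T_{kc^{-1}}(cx)).\qquad∎$$

**Lemma 3.** Let $d,K,X$ be as in Lemma 2, with $K\neq J$. Suppose $Y\subseteq dW_J$ is stable under conjugation by $W_K$, and $\Phi_K$ is injective on $Y$. Let $\widehat Y$ be the set of all $W_J$-conjugates of elements of $Y$. Then $\Phi_J$ is injective on $\widehat Y$, and
$$\Phi_J(\widehat Y)=\Phi_K(Y)\,X.$$

*Proof.* Since $W_J=W_KX$, we have $\widehat Y=\{x^{-1}vx:v\in Y,\ x\in X\}$.

Fix $v\in Y$, and put $c=d^{-1}v$ and $k=\Phi_K(v)$. By (F2) and A(1),
$$\operatorname{Des}_K(c)=\operatorname{Des}_K(v)=\operatorname{Des}_K(k).$$
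Neither $c$ nor $k$ depends on $x$. So by Lemma 1, the map
$$x\longmapsto\Phi_J(x^{-1}vx)=T_{kc^{-1}}(cx)$$
is a bijection $X\to kX$. Distinct elements $v\in Y$ give distinct $k\in W_K$, and the corresponding sets $kX$ are disjoint by (F2). ∎

**Proposition 4.** For every $w\in W$ there are a subset $I\subseteq J$, an element $e\in W^I$ with $eIe^{-1}=I$, and an element $w_*\in\mathcal O_J(w)\cap eW_I$ such that
$$P_J(w_*)=W_I,\qquad \Phi_J(\mathcal O_J(w))=\big(e^{-1}\mathcal O_I(w_*)\big)\,X_I^J.$$

Since $e$ normalizes $W_I$, the set $e^{-1}\mathcal O_I(w_*)$ is contained in $W_I$. It is a twisted conjugacy class of $W_I$.

**Proof of A(2) and Proposition 4.** We use induction on $|J|$, with the notation of the definition.

Suppose $K=J$. Then $w$ normalizes $W_J$, so $P_J(w)=W_J$ and $[w]_J=dW_J$. On this set $\Phi_J$ is left multiplication by $d^{-1}$. Both statements hold, with $I=J$, $e=d$ and $w_*=w$.

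Suppose $K\ne J$. The sets $\mathcal O_J(w)$ and $[w]_J$ are unchanged when $w$ is conjugated by an element of $W_J$. So we may assume $w=v\in dW_J$.

The sets $[v]_K$ and $\mathcal O_K(v)$ are stable under conjugation by $W_K$. By Lemma 2(2) they lie in $dW_J$, and $P_J(v)=P_K(v)$. Hence
$$\widehat{[v]_K}=[v]_J,\qquad \widehat{\mathcal O_K(v)}=\mathcal O_J(v).$$
By induction, $\Phi_K$ maps $[v]_K$ bijectively onto $W_K$. By Lemma 3, $\Phi_J$ maps $[v]_J$ bijectively onto $W_KX_K^J=W_J$. This proves A(2).

Next take the data $I,e,w_*$ given by induction for $K$ and $v$. Since $w_*\in\mathcal O_K(v)\subseteq dW_J$, Lemma 2(2) gives $P_J(w_*)=P_K(w_*)=W_I$. By Lemma 3,
$$\Phi_J(\mathcal O_J(v))=\big(e^{-1}\mathcal O_I(w_*)\big)X_I^KX_K^J=\big(e^{-1}\mathcal O_I(w_*)\big)X_I^J.\qquad∎$$

**Proof of A(3).** If $P_J(w)=1$, then $\mathcal O_J(w)=[w]_J$ and A(2) applies.

If $P_J(w)\ne1$, then its conjugate $P_J(w_*)=W_I$ is nontrivial. All elements of $e^{-1}\mathcal O_I(w_*)$ have lengths of the same parity, so this set is a proper subset of $W_I$. By Proposition 4 and (F2), $\Phi_J(\mathcal O_J(w))\neq W_J$.

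If $W_J$ is finite, then $|\mathcal O_J(w)|=|W_J|/|Z(w)\cap W_J|$. So the injection $\mathcal O_J(w)\to W_J$ is onto exactly when $Z(w)\cap W_J=1$. ∎

**The inverse.** The proof also gives the preimage in $[w]_J$ of any $y\in W_J$. If $K=J$, it is $dy$. Otherwise:

1. Find the $k\in W_K$ with $y\in kX_K^J$.
2. Recursively find the $v'\in[v]_K$ with $\Phi_K(v')=k$.
3. Put $c=d^{-1}v'$ and $x=c^{-1}T_{kc^{-1}}^{-1}(y)$. The preimage is $x^{-1}v'x$.

## 4. Proof of Theorem B

Let $W$ be finite. We use the standard fact that the pointwise stabilizers of subsets of the geometric representation are exactly the conjugates of standard parabolic subgroups [Hu, §1.12]. Let $Q(w)$ be the pointwise stabilizer of $\operatorname{Fix}(w)$. Then $w\in Q(w)$ and $Z_0(w)=Z(w)\cap Q(w)$.

**Lemma 5.** The orbit $\mathcal O_J(w)$ contains at most one element of $W^J$. It contains one if and only if $Z_0(w)\cap W_J=1$.

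*Proof.* The identity is the only element with no descents. By A(1), an element therefore lies in $W^J$ exactly when $\Phi_J$ sends it to $1$. So A(2) gives the first claim, which also follows from [He].

Take $I,e,w_*$ from Proposition 4. By that proposition and (F2), the orbit meets $W^J$ if and only if $e\in\mathcal O_I(w_*)$. We claim that
$$e\in\mathcal O_I(w_*)\iff Q(w_*)\cap W_I=1. \tag{2}$$
Conjugating $w_*$ by an element of $W_I$ keeps it in $eW_I$ and changes neither side of (2).

For the forward implication, we may thus assume $w_*=e$. The element $e$ permutes the roots $\alpha_s$ with $s\in I$. So it fixes the unique vector $p$ in their span with $(p,\alpha_s)=1$ for all $s\in I$. This vector lies in an open chamber of $W_I$, so its stabilizer in $W_I$ is trivial. Hence $Q(e)\cap W_I=1$.

Conversely, suppose $Q(w_*)\cap W_I=1$. No root in $R_I$ is orthogonal to all of $\operatorname{Fix}(w_*)$, since its reflection would lie in this intersection. As $R_I$ is finite, some $p\in\operatorname{Fix}(w_*)$ is orthogonal to no root in $R_I$. After conjugating by an element of $W_I$, we may assume $(p,\alpha_s)>0$ for all $s\in I$. For such $s$, the root $w_*\alpha_s$ lies in $R_I$ and satisfies
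$$(p,w_*\alpha_s)=(p,\alpha_s)>0,$$
so it is positive. Hence $w_*\in W^I\cap eW_I=\{e\}$. This proves (2).

Since $W_I=P_J(w_*)$ and $w_*$ is $W_J$-conjugate to $w$, the orbit meets $W^J$ if and only if $Q(w)\cap P_J(w)=1$.

Put $H=Q(w)\cap W_J$. This is a pointwise stabilizer, so $H=gW_Lg^{-1}$ for some $g\in W$ and $L\subseteq S$. Since $w$ normalizes $Q(w)$,
$$Q(w)\cap P_J(w)=\bigcap_i w^iHw^{-i}=g\,P_L(g^{-1}wg)\,g^{-1}.$$
By A(3), applied to $L$ and $g^{-1}wg$, this group is trivial if and only if $Z(w)\cap H=1$. Finally, $Z(w)\cap H=Z_0(w)\cap W_J$. ∎

**Proof of B(1).** The rule $\mathcal O_J(g^{-1}wg)\mapsto Z(w)gW_J$ is a bijection from the $W_J$-orbits in $C$ to the $Z(w)$-orbits in $W/W_J$.

By Lemma 5, $\mathcal O_J(g^{-1}wg)$ contains exactly one element of $W^J$ if $Z_0(w)\cap gW_Jg^{-1}=1$, and none otherwise. This intersection is the stabilizer of $gW_J$ in $Z_0(w)$. Since $Z_0(w)$ is normal in $Z(w)$, the stabilizer is trivial exactly when $Z_0(w)$ acts freely on the whole $Z(w)$-orbit of $gW_J$. ∎

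**Proof of B(2).** The first assertion follows from A(3), applied to each orbit.

If $w$ is elliptic, then $Z_0=Z$ for every element of $C$. By Lemma 5, $|C\cap W^J|$ is then the number of free $W_J$-orbits in $C$. If some orbit is not free, this number is less than $|C|/|W_J|$. But $C\cap W^J$ is the fibre over $1$ of every descent-preserving map $C\to W_J$, so the fibres cannot all have the same size. ∎

**Remarks.** For $W=S_n$, the cosets in $W/W_J$ are words of a fixed content, and $Z_0(w)$ is generated by the cycles of $w$. A word has trivial stabilizer in $Z_0(w)$ exactly when it forms a primitive necklace along each cycle. Its $Z(w)$-orbit records the multiset of these necklaces. This is how B(1) specializes to [GR].

Ellipticity cannot be dropped from B(2). The six transpositions in $S_4$ have descent sets $\emptyset,\{1\},\{1\},\{2\},\{2\},\{1,2\}$ within $\{1,2\}$. This is the distribution on $S_3$, although $S_3$ does not act freely on them.

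## 5. Proof of Theorem C

Let $\gamma$ be a Coxeter element and let $\zeta=\exp(2\pi i/h)$. We use three published results.

* The element $\gamma$ is elliptic of order $h$, and $Z(\gamma)=\langle\gamma\rangle$. It is regular: it has a $\zeta$-eigenvector $z$ orthogonal to no root [Hu, §§3.16–3.19; Sp, §4].
* Let $f_J(q)=\sum_{x\in W^J}q^{\ell(x)}$. The number of fixed points of $\gamma^j$ on $W/W_J$ is $f_J(\zeta^j)$. This is cyclic sieving for regular elements [RSW, Theorem 1.6].
* We have $f_J(q)=\prod_i[d_i]_q\big/\prod_i[d_i']_q$, where $d_i$ and $d_i'$ are the degrees of $W$ and $W_J$, and $[m]_q=1+q+\dots+q^{m-1}$ [Hu, §§1.11, 3.15].

**Part 1.** By B(1), $|C\cap W^J|$ is the number of free $\langle\gamma\rangle$-orbits in $W/W_J$. Consider the sum
$$\frac1h\sum_{j=0}^{h-1}\zeta^{-j}\,\#\{\text{fixed points of }\gamma^j\text{ on }W/W_J\}.$$
An orbit with stabilizer $H$ contributes $|H|^{-1}\sum_{\gamma^j\in H}\zeta^{-j}$. This is $1$ if $H$ is trivial and $0$ otherwise. Therefore
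$$|C\cap W^J|=\frac1h\sum_{j=0}^{h-1}\zeta^{-j}f_J(\zeta^j)=\#\{x\in W^J:\ell(x)\equiv1\pmod h\}.$$
This holds for every $J$, and $W^J=\{x:\operatorname{Des}(x)\subseteq S\setminus J\}$. Inclusion–exclusion gives part 1.

**Part 2.** By B(2), we must decide when $W_J$ acts freely on $C$. This happens exactly when $\langle\gamma\rangle$ meets every conjugate of $W_J$ trivially, that is, when $\langle\gamma\rangle$ acts freely on $W/W_J$. Equivalently, $f_J(\zeta^{h/p})=0$ for each prime $p\mid h$.

At a primitive $p$-th root of unity, $[m]_q$ has a simple zero if $p\mid m$ and is nonzero otherwise. The product formula now gives the stated criterion. The fibre size follows from $|C|=|W|/h$. ∎

**Examples.** If $\gamma^j$ fixes a root $\theta$, then $(z,\theta)=\zeta^j(z,\theta)$, so $\gamma^j=1$. The criterion therefore holds in every type when $W_J$ is the stabilizer of a dominant root. This gives descent-preserving maps $C\to W_J$ with the following fibre sizes.

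| $W$ | $B_{n+1}$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $H_4$ |
|---|---|---|---|---|---|---|---|
| $W_J$ | $B_n$ | $A_1\times D_{n-2}$ | $A_5$ | $D_6$ | $E_7$ | $B_3$ | $H_3$ |
| fibre size | $1$ | $n$ | $6$ | $7$ | $8$ | $2$ | $4$ |

The first column is the odd half of Liu's theorem. For the $n$-cycles in $S_n$ and a Young subgroup $W_J=S_{n_1}\times\dots\times S_{n_r}$, the criterion says $\gcd(n_1,\dots,n_r)=1$. Elizalde's theorem is the case $(n-1,1)$.

## 6. Permutations and signed permutations

Let $G_N$ be $S_N$, $B_N$ or $D_N$, with its own Coxeter descents. A position $i\geq1$ is a descent if $w(i)>w(i+1)$. Position $0$ is a descent if $w(1)<0$ in type $B$, and if $w(1)+w(2)<0$ in type $D$.

Let $1\le n<N$, with $n\ge2$ in type $D$. The subgroup $G_n$ fixing $n+1,\dots,N$ is a standard parabolic subgroup $W_J$.

**Corollary 6.** Let $w\in G_N$, and suppose every cycle of $|w|$ contains a letter larger than $n$. Then $\Phi_J$ is a descent-preserving bijection from the set of $G_n$-conjugates of $w$ onto $G_n$. In type $B$, the hypothesis is also necessary for a bijection to exist.

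*Proof.* Suppose $u\in G_n$ commutes with $w$. The set of (signed) letters fixed by $u$ is stable under $w$ and contains all letters of absolute value larger than $n$. By hypothesis it contains every letter, so $u=1$. Now apply A(3).

In type $B$, suppose a cycle of $|w|$ lies in $\{1,\dots,n\}$. Negating its letters is a nontrivial element of $B_n$ that commutes with $w$. The orbit then has fewer than $|B_n|$ elements. ∎

Every cycle type with at most $N-n$ cycles occurs in this corollary.

For $N=n+1$, each of $C^{\rm even}_{n+1}$ and $C^{\rm odd}_{n+1}$ is stable under conjugation and has $2^nn!$ elements. Each is therefore a single free $B_n$-orbit, which proves Liu's theorem. The same count gives a version with the descents and the target of type $D$.

**Corollary 7.** For $n\ge2$, the set $C^{\rm even}_{n+1}$ is the union of two $D_n$-orbits. Each maps bijectively onto $D_n$, preserving the type $D$ descents in $\{0,\dots,n-1\}$.

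Finally, in Liu's original setting one map can preserve several more statistics at once.

**Proposition 8.** Let $\varphi$ be Elizalde's bijection. For $w\in C^{\rm even}_{n+1}\cup C^{\rm odd}_{n+1}$, define
$$\Psi(w)(i)=\operatorname{sgn}(w(i))\cdot\varphi(|w|)(i)\qquad(1\le i\le n).$$
Then $\Psi$ maps each of the two sets bijectively onto $B_n$. It preserves:

* the signs of the first $n$ entries;
* the weak excedance set of the underlying unsigned permutation;
* the type $B$ descents in $\{0,\dots,n-1\}$;
* for $n\ge2$, the type $D$ descent at $0$.

*Proof.* The image determines $|w|$ and the first $n$ signs, and these can be prescribed arbitrarily. The parity of the number of negative entries then determines the last sign. This proves bijectivity.

Signs are preserved by construction, and hence so is the type $B$ descent at $0$. Weak excedances are preserved by $\varphi$.

For $1\le i<n$, each of the conditions $w(i)>w(i+1)$ and $w(i)+w(i+1)<0$ depends only on the two signs and on whether $|w(i)|>|w(i+1)|$. All of these data are preserved. ∎

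This formula is the two-color case of the map in [Li, Appendix B], where it is used for a different notion of descent. Liu's main map does not preserve signs: in one of that paper's examples it sends $[5,-6,4,8,7,-9,2,-1,3]$ to $[4,-1,5,8,7,-6,3,2]$.
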